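\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt
        \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\LL{,\ldots,}
\newcommand{\vare}{\varepsilon}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{Pure pairs and congestion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two disjoint sets of vertices form a pure pair if all or none of the possible edges between them are present. The
{\em congestion} of a graph $H$ is the largest value of $1-(|J|-1)/|E(J)|$ over its subgraphs $J$ with at least one edge.
Scott, Seymour and Spirkl proved that if $H$ or its complement has congestion at most $c/(9+15c)$, then every graph on
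$n\ge 2$ vertices with neither $H$ nor its complement as an induced subgraph has a pure pair in which both sets have size
$\Omega(n^{1-c})$.

We give a short proof. Its main step is to sample from a family of paths so that many vertices have neighbours in exactly one
of the chosen paths. The proof also shows that congestion at most $c/(9+3c)$ is enough, and that one of the two sets can be
taken to have size $n^{1-o(1)}$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and logarithms are to base two. We write $|G|$ for the number of vertices of a graph $G$,
$\overline{G}$ for its complement, and $G[X]$ for the subgraph induced on $X\subseteq V(G)$. Disjoint sets $A,B\subseteq V(G)$
are {\em complete} if all edges between them are present, and {\em anticomplete} if none are; in either case they form a
{\em pure pair}. A {\em copy} of $H$ in $G$ is an induced subgraph isomorphic to $H$, and $G$ is {\em $H$-free} if it has no
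copy of $H$. Paths need not be induced, and the {\em length} of a path is its number of edges.

How large a pure pair is forced by excluding a graph and its complement? Erd\H{o}s, Hajnal and Pach~\cite{EHP} showed that
there is always one of polynomial size, although the exponent may be small. At the other extreme, Chudnovsky, Scott, Seymour
and Spirkl~\cite{pure1} proved:

\begin{thm}\label{forests}
If $H$ is a forest, there exists $\vare>0$ such that every $H$-free, $\overline{H}$-free graph $G$ with $|G|>1$ has a pure
pair $A,B$ with $|A|,|B|\ge\vare|G|$.
\end{thm}

Only forests and their complements give linear pure pairs, but many more graphs give an exponent close to $1$. Scott, Seymour
and Spirkl showed this first for long subdivisions~\cite{pure5}, and then found the parameter that governs the
question~\cite{pure8}. The {\em congestion} of $H$ is the largest value of
$$1-\frac{|J|-1}{|E(J)|}$$
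over the subgraphs $J$ of $H$ with $E(J)\ne\emptyset$, and is zero if $H$ has no edges. Their main theorem is the following.

\begin{thm}\label{mainthm}
Let $c>0$, and suppose that $H$ or $\overline{H}$ has congestion at most $\frac{c}{9+15c}$. Then there exists $\vare>0$ such
that every $H$-free, $\overline{H}$-free graph $G$ with $|G|>1$ has a pure pair $A,B$ with $|A|,|B|\ge\vare|G|^{1-c}$.
\end{thm}

They also showed that the conclusion fails if $H$ and $\overline{H}$ both have congestion more than $c$. Their proof of
\ref{mainthm} is long. It constructs, in turn, levellings, gradings, bi-levellings and bi-gradings in a sequence of disjoint
sets called a blockade, and then applies a substantial theorem from their paper on ordered trees~\cite{pure6}. The purpose of
this paper is to give a short proof that needs none of these. We obtain slightly more:

\begin{thm}\label{strongthm}
Let $r\ge2$ be an integer, and suppose that $H$ or $\overline{H}$ has congestion at most $\frac{1}{9r-6}$. Then there exists
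$a>0$ such that, for all sufficiently large $n$, every $H$-free, $\overline{H}$-free graph with $n$ vertices has a pure pair
$A,B$ with $|A|\ge s$ and $|B|\ge s^{1-1/r}$, where $s=2^{-a(\log\log n)^2}n$.
\end{thm}

\noindent{\bf Proof of \ref{mainthm}, assuming \ref{strongthm}.\ \ }
Any two vertices form a pure pair, so if $c\ge1$ we may take $\vare=1$. Let $c<1$, and put $r:=\lfloor 1/c\rfloor+1$. Then
$r\ge 2$ and
$$\frac{c}{9+15c}\le\frac{c}{9+3c}\le\frac{1}{9r-6},$$
so \ref{strongthm} applies. Since $1/r<c$ and $s=n^{1-o(1)}$, there exists $N\ge 1$ such that if $|G|\ge N$, then
\ref{strongthm} provides a pure pair with both sets of size at least $|G|^{1-c}$. Take $\vare:=1/N$; when $|G|<N$, any two
vertices suffice. This proves \ref{mainthm}.~\bbox

Thus $c/(9+15c)$ can be replaced by $c/(9+3c)$. It is asked in~\cite[1.6]{pure8} whether, for small enough congestion, one of
the two sets in \ref{mainthm} can be made linear. We do not settle that, but \ref{strongthm} comes within a factor
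$2^{O((\log\log n)^2)}$ of it.

Let us say what is borrowed. The outline is that of~\cite{pure8}: pass to a sparse graph; observe that a graph of small
congestion can be taken apart by deleting vertices of degree at most one and long paths of vertices of degree two; and find a
``rainbow'' copy by induction, having prepared in advance a way to put such a path back. Assembling that path from three
pieces, and sorting vertices into boundedly many types to control its length, are also ideas from~\cite{pure8}.

The saving comes from the sampling lemma \ref{unique}. This is well known in computer science, from radio
broadcasting~\cite{BGI} and the unique coverage problem~\cite{DFHS}, and Tomon~\cite{tomon} has recently used vertices with a
unique neighbour in a random set to find anticomplete pairs in degree-bounded bipartite graphs. What is new here is to apply
the lemma to whole paths, and to use the outcome as a colouring of the remaining vertices. The only result we use without
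proof is a theorem of Fox and Sudakov, stated in the next section.

\section{Reduction to the sparse case}

Each application of \ref{unique} will cost a logarithmic factor, so we need a subgraph whose density is at most a large
negative power of $\log n$. For this we use the following quantitative form of R\"odl's theorem~\cite{rodl}, due to Fox and
Sudakov~\cite[Theorem 1.1]{FS}. The {\em density} of a graph is the fraction of its pairs of vertices that are edges.

\begin{thm}\label{foxsudakov}
There exists $b>0$ such that, for every graph $H$ with $|H|\ge2$ and every $\eta$ with $0<\eta<1/2$, every $H$-free graph $G$
has an induced subgraph with at least $2^{-b|H|(\log(1/\eta))^2}|G|$ vertices whose density is at most $\eta$ or at least
$1-\eta$.
\end{thm}

From now on, $r\ge2$ is a fixed integer. For an integer $q\ge1$, we say that $G$ is {\em $q$-tame} if $|G|\ge2$, every vertex
has degree at most $q^r$, and there are no anticomplete sets $A,B$ with $|A|\ge q^r$ and $|B|\ge q^{r-1}$. We will prove:

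\begin{thm}\label{sparsethm}
Let $H$ have congestion at most $\frac{1}{9r-6}$. Then there exists $K>0$ such that, for every integer $q\ge1$, every $q$-tame
graph $G$ with $|G|\ge Kq^r(\log|G|)^{2|H|}$ has a copy of $H$.
\end{thm}

(The corresponding step of~\cite{pure8}, statement 2.3 there, allows degrees up to $\vare|G|$. We do not reprove that
statement; because of \ref{foxsudakov}, it is not needed.)

\bigskip

\noindent{\bf Proof of \ref{strongthm}, assuming \ref{sparsethm}.\ \ }
We may assume that $h:=|H|\ge2$, and, exchanging $H$ and $\overline{H}$ if necessary, that $H$ has congestion at most
$1/(9r-6)$. Let $b,K$ be as in \ref{foxsudakov} and \ref{sparsethm}, and let $a:=bh(2h+1)^2+2h+1$. Let $G$ be $H$-free and
$\overline{H}$-free, with $n:=|G|$ large, and put $\eta:=(\log n)^{-2h-1}$.

Let $G_1$ be the subgraph given by \ref{foxsudakov}. The choice of $a$ ensures that $\eta|G_1|\ge s\ge1$. Since $\overline{G}$
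is also $H$-free and has the same pure pairs as $G$, we may assume that $G_1$ has density at most $\eta$. At least half of the
vertices of $G_1$ have degree at most $2\eta|G_1|$ in $G_1$; let $G_2$ be the subgraph they induce. Then $G_2$ has maximum
degree at most $4\eta|G_2|$. Let $q:=\lceil(4\eta|G_2|)^{1/r}\rceil$, so that
$$s\le 4\eta|G_2|\le q^r\le 2^{r+2}\eta|G_2|.$$
As $n$ is large, $|G_2|\ge 2$ and
$$|G_2|\ge 2^{-r-2}q^r(\log n)^{2h+1}\ge Kq^r(\log|G_2|)^{2h}.$$
But $G_2$ is $H$-free, so by \ref{sparsethm} it is not $q$-tame. Hence it has anticomplete sets $A,B$ with $|A|\ge q^r\ge s$ and
$|B|\ge q^{r-1}\ge s^{1-1/r}$. This proves \ref{strongthm}.~\bbox

\section{Congestion}

Passing to a subgraph cannot increase congestion. We need just one other fact about it, which is essentially
\cite[3.1]{pure8}; we include the proof.

\begin{thm}\label{longpath}
Let $\ell\ge2$ be an integer, and let $H$ be a non-null graph with minimum degree at least two and congestion at most
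$\frac{1}{3\ell-3}$. Then $H$ has a path of length $\ell$ whose internal vertices all have degree two in $H$.
\end{thm}
\Proof
We may assume that $H$ is connected. Every subgraph $J$ of $H$ with an edge satisfies
$$|E(J)|\ge(3\ell-3)(|E(J)|-|J|+1).$$
In particular, every cycle of $H$ has length at least $3\ell-3\ge\ell+1$, and so we may assume that $H$ is not a cycle.
Then $H$ is a subdivision of a multigraph $M$, possibly with loops, with minimum degree at least three. Since
$|M|\le 2|E(M)|/3$, we have
$$|E(H)|-|H|=|E(M)|-|M|\ge|E(M)|/3.$$
Taking $J=H$ above gives $|E(H)|>(\ell-1)|E(M)|$, so some edge of $M$ is subdivided into at least $\ell$ edges. If it is not a
loop, it provides the required path. If it is a loop, it becomes a cycle of length at least $\ell+1$ in which all vertices but
one have degree two in $H$, and this cycle includes the required path. This proves \ref{longpath}.~\bbox

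\section{Paintings, and a proof sketch}

For the rest of the paper, $G$ is a $q$-tame graph, and
$$\Delta:=q^r,\qquad m:=q^{r-1},\qquad L:=\log|G|\ge 1.$$
Thus all degrees are at most $\Delta$; and if $X,Y\subseteq V(G)$ are disjoint and $|X|\ge m$, then fewer than $\Delta$
vertices of $Y$ have no neighbour in $X$. The constants $C$ and $K$ in the statements below may depend on $r$, but never on
$G$ or $q$. Each statement remains true if its constant is increased.

A {\em $j$-painting} is a map $\phi$ that gives each vertex $v$ of $G$ a set $\phi(v)$ of at least one and at most $j$ colours,
such that no colour is given to more than $r\Delta$ vertices. Two vertices {\em $\phi$-clash} if they have a colour in common;
so each vertex clashes with itself, and with at most $jr\Delta$ vertices in all. A set is {\em $\phi$-rainbow} if no two
distinct members clash. Two sets are {\em $\phi$-separated} if no member of one clashes with a member of the other; in
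particular they are disjoint. A painting $\psi$ {\em extends} $\phi$ if $\phi(v)\subseteq\psi(v)$ for every $v$. In that case,
sets that are rainbow or separated for $\psi$ are also rainbow or separated for $\phi$.

The following implies \ref{sparsethm}, on taking $S=V(G)$ and giving every vertex a colour of its own. It will be proved in
section~\ref{sec:induction}.

\begin{thm}\label{rainbowthm}
For all integers $h\ge0$ and $j\ge1$ there exists $K\ge1$ with the following property. Let $H$ be a graph with $|H|\le h$ and
congestion at most $\frac{1}{9r-6}$, let $\phi$ be a $j$-painting, and let $S\subseteq V(G)$ with $|S|\ge K\Delta L^{2h}$.
Then $G[S]$ has a copy of $H$ whose vertex set is $\phi$-rainbow.
\end{thm}

To see why colours help, suppose that $H$ is obtained from $H'$ by adding a leaf. By random sampling we can find a set $X$ and
a large set $T$ such that every vertex of $T$ has exactly one neighbour in $X$. Give each vertex of $T$ this neighbour as an
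extra colour, and find a rainbow copy of $H'$ in $T$ by induction. Every vertex of the copy now has a neighbour in $X$ that is
adjacent to no other vertex of the copy, so we can add the leaf wherever we wish.

To add a path, we do the same with $X$ replaced by a family of short paths that all start at one vertex $z$. Then every vertex
of a rainbow copy has a private route to $z$. We do this twice, with two starting vertices $z,y$ that are joined by a fixed
short path. Any two vertices of a rainbow copy can then be connected through $z$ and $y$, and by the pigeonhole principle we
can arrange that all these connections have the same length $t\le 3r-1$. We cannot choose $t$, but there is no need to: we
decide how much of the path of \ref{longpath} to delete from $H$ only after $t$ is known.

The vertices we add must also avoid clashes in the given painting, and the next lemma takes care of that.

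\begin{thm}\label{split}
For all integers $j,k\ge1$ there exists $C\ge1$ with the following property. If $\phi$ is a $j$-painting and $S\subseteq V(G)$
with $|S|\ge C\Delta$, then $S$ has $k$ pairwise $\phi$-separated subsets, each of size at least $|S|/C$.
\end{thm}
\Proof
Let $C:=\max(2jkr,(2k^j)^k)$. Since $kjr\Delta\le|S|/2$, there are at least $(|S|/2)^k$ sequences $(v_1\LL v_k)$ of vertices of
$S$ in which no two terms clash. Label each colour with a member of $\{1\LL k\}$, independently and uniformly at random, and
let $A_i$ be the set of vertices in $S$ all of whose colours have label $i$. The sets $A_1\LL A_k$ are pairwise
$\phi$-separated. Each of our sequences belongs to $A_1\times\cdots\times A_k$ with probability at least $k^{-jk}$, and so for
some labelling,
$$|A_1|\cdots|A_k|\ge(|S|/2)^kk^{-jk}\ge|S|^k/C.$$
No factor on the left exceeds $|S|$, and so each is at least $|S|/C$. This proves \ref{split}.~\bbox

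\section{Expansion}

Let $A_0\LL A_{r-1}$ be pairwise disjoint subsets of $V(G)$. We say that $z\in A_0$ {\em reaches} $v\in A_i$ if there is a path
with vertices $z=a_0,a_1\LL a_i=v$ in order, where $a_g\in A_g$ for $0\le g\le i$. The next lemma is proved by an averaging
argument familiar from embedding problems in random graphs (see, for instance, \cite{montgomery}).

\begin{thm}\label{reach}
Let $A_0\LL A_{r-1}\subseteq V(G)$ be pairwise disjoint, with $|A_i|\ge2\Delta$ for $1\le i\le r-1$. Then every set of $m$
vertices in $A_0$ contains a vertex that reaches at least $m$ vertices of $A_{r-1}$.
\end{thm}
\Proof
Let $Z_0\subseteq A_0$ with $|Z_0|=m=q^{r-1}$. For $i=1\LL r-1$ we choose $Z_i\subseteq Z_{i-1}$ with $|Z_i|=q^{r-1-i}$, whose
members together reach at least $m$ vertices of $A_i$. Suppose that $Z_{i-1}$ has been chosen. Its members reach at least $m$
vertices of $A_{i-1}$, and fewer than $\Delta$ vertices of $A_i$ have no neighbour among these. Hence its members reach at
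least $\Delta=qm$ vertices of $A_i$. Divide $Z_{i-1}$ into $q$ parts of equal size; one of them can serve as $Z_i$. Since
$|Z_{r-1}|=1$, this proves \ref{reach}.~\bbox

\section{Unique covering}

Here is the sampling lemma mentioned in the introduction (see~\cite{BGI,DFHS}).

\begin{thm}\label{unique}
Let $n\ge2$, and let $X_1\LL X_k$ be finite sets with union $U$, where $k\le n$. Then there exists $I\subseteq\{1\LL k\}$ such
that at least $|U|/(16\log n)$ elements of $U$ belong to $X_i$ for exactly one $i\in I$.
\end{thm}
\Proof
Choose $g$ uniformly at random from $\{1\LL\lceil\log n\rceil+1\}$, a set with at most $3\log n$ members. Then put each index
into $I$ independently with probability $p:=2^{-g}$. Suppose that $v\in U$ belongs to $X_i$ for exactly $d$ indices $i$. With
probability at least $1/(3\log n)$ we have $g=\lceil\log d\rceil+1$, and so $1/4<pd\le1/2$. Given this, the probability that
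exactly one of the $d$ indices is in $I$ equals
$$pd(1-p)^{d-1}\ge pd(1-pd)\ge 3/16.$$
The result follows by linearity of expectation. This proves \ref{unique}.~\bbox

We apply this to the neighbourhoods of the paths given by \ref{reach}. If $P$ is a path with a specified first vertex, $P^-$
denotes the set of its other vertices.

\begin{thm}\label{fan}
For every integer $j\ge1$ there exists $C\ge1$ with the following property. Let $\phi$ be a $j$-painting, and let
$Z,S\subseteq V(G)$ be disjoint, with $|Z|\ge m$ and $|S|\ge C\Delta$. Then there exist $z\in Z$, a set $T\subseteq S$ with
$|T|\ge|S|/(CL)$, and a $(j+1)$-painting $\psi$ extending $\phi$, such that for each $u\in T$ there is an $r$-vertex path
$P_u$ with first vertex $z$, where
\begin{itemize}
\item $P_u^-$ is a $\phi$-rainbow subset of $S$, and is $\phi$-separated from $T$; and
\item $u$ has a neighbour in $P_u$, and every vertex of $T$ with a neighbour in $P_u$ $\psi$-clashes with $u$.
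\end{itemize}
\end{thm}
\Proof
Let $C_0$ satisfy \ref{split} with $k=r$, and let $C:=32C_0$. There are pairwise $\phi$-separated subsets
$A_1\LL A_{r-1},B$ of $S$, each of size at least $|S|/C_0\ge2\Delta$. By \ref{reach} with $A_0=Z$, there exist $z\in Z$ and $m$
paths with first vertex $z$, each passing through $A_1\LL A_{r-1}$ in order with one vertex in each, and with distinct last
vertices. At least $|B|-\Delta\ge|B|/2$ vertices of $B$ have a neighbour among these $m$ last vertices.

For each of the $m$ paths, take the set of vertices in $B$ with a neighbour in that path, and apply \ref{unique} to these sets,
with $n=|G|$. We obtain a subset $\mathcal{P}$ of the paths, and a set $T\subseteq B$ with
$$|T|\ge\frac{|B|}{32L}\ge\frac{|S|}{CL},$$
such that each $u\in T$ has a neighbour in exactly one member of $\mathcal{P}$. Call this member $P_u$. The first bullet holds
because $A_1\LL A_{r-1},B$ are pairwise $\phi$-separated.

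Take a new colour for each member of $\mathcal{P}$, and obtain $\psi$ from $\phi$ by giving each $u\in T$ the colour of $P_u$
in addition. At most $r\Delta$ vertices have a neighbour in any one path, so $\psi$ is a $(j+1)$-painting. If $v\in T$ has a
neighbour in $P_u$, then $P_v=P_u$, and so the second bullet holds. This proves \ref{fan}.~\bbox

\section{Adding a handle}

Let $J\subseteq V(G)$, and let $u,v\in J$ be distinct. A {\em handle on $J$ between $u,v$} is a path $P$ of $G$ with ends $u,v$
and length at least two, whose internal vertices are not in $J$ and have degree two in $G[J\cup V(P)]$. (We allow $u,v$ to be
adjacent.)

\begin{thm}\label{handle}
For every integer $j\ge1$ there exists $C\ge1$ with the following property. Let $\phi$ be a $j$-painting, and let
$S\subseteq V(G)$ with $|S|\ge C\Delta L^2$. Then there exist $T\subseteq S$ with $|T|\ge|S|/(CL^2)$, a $(j+2)$-painting $\psi$
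extending $\phi$, and an integer $t$ with $2\le t\le3r-1$, such that the following holds. For every $\psi$-rainbow set
$J\subseteq T$ and all distinct $u,v\in J$, there is a handle $P$ on $J$ between $u,v$, of length $t$, such that $J\cup V(P)$ is
a $\phi$-rainbow subset of $S$.
\end{thm}
\Proof
Let $C_1$ satisfy \ref{split} with $k=r+1$, let $C_2$ satisfy \ref{fan} for both $j$ and $j+1$, and let
$C:=2^{9r^2+1}C_1C_2^2$. Choose pairwise $\phi$-separated subsets $A_0\LL A_{r-1},S_0$ of $S$, each of size at least
$|S|/C_1\ge 2C_2^2\Delta L^2$. Let $Z$ be the set of vertices in $A_0$ that reach at least $m$ vertices of $A_{r-1}$. By
\ref{reach}, $|A_0\setminus Z|<m$, and so $|Z|\ge m$.

Apply \ref{fan} to $\phi,Z,S_0$. This gives a vertex $z\in Z$, a set $S_1\subseteq S_0$ with
$|S_1|\ge|S_0|/(C_2L)\ge C_2\Delta$, a $(j+1)$-painting $\phi_1$, and paths $P_u\;(u\in S_1)$ with first vertex $z$.

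Let $Y$ be the set of vertices in $A_{r-1}$ reached by $z$; thus $|Y|\ge m$. Apply \ref{fan} to $\phi_1,Y,S_1$. This gives a
vertex $y\in Y$, a set $S_2\subseteq S_1$ with $|S_2|\ge|S_1|/(C_2L)$, a $(j+2)$-painting $\psi$, and paths $Q_v\;(v\in S_2)$
with first vertex $y$. Let $R$ be a path from $z$ to $y$ with one vertex in each of $A_0\LL A_{r-1}$.

For $w\in S_2$, write down $w$, followed by the vertices of $P_w$, of $R$, and of $Q_w$, each in order. This list has $3r+1$
entries (with $z$ and $y$ appearing twice). The {\em type} of $w$ is the set of pairs of positions in the list that hold
adjacent vertices. There are at most $2^{9r^2}$ types, so there exists $T\subseteq S_2$, all of whose members have the same type,
with
$$|T|\ge 2^{-9r^2}|S_2|\ge\frac{2|S|}{CL^2}>\Delta.$$
All members of $T$ have the same neighbours in $R$. Since $|T|>\Delta$, it follows that $T$ is anticomplete to $V(R)$.
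\\
\\
(1) {\em Let $J\subseteq T$ be $\psi$-rainbow, let $u,v\in J$ be distinct, and let $W:=P_u^-\cup V(R)\cup Q_v^-$. Then $W$ is
disjoint from $J$, and anticomplete to $J\setminus\{u,v\}$, and $J\cup W$ is a $\phi$-rainbow subset of $S$. Moreover, there
is no edge between $P_u^-\cup\{u\}$ and $Q_v^-\cup\{v\}$, except possibly $uv$.}
\\
\\
Each of $V(R),P_u^-,Q_v^-,J$ is a $\phi$-rainbow subset of $S$. Each is $\phi$-separated from those after it in this list,
because $V(R)$ is $\phi$-separated from $S_0$, and $P_u^-\subseteq S_0$ from $S_1$, and $Q_v^-\subseteq S_1$ from
$S_2\supseteq J$. Hence the four sets are pairwise disjoint, and their union is $\phi$-rainbow.

The vertices of $J\setminus\{u\}$ lie in $S_1$ and do not $\phi_1$-clash with $u$. The same is true of the vertices of
$Q_v^-$, since $Q_v^-$ is $\phi_1$-separated from $S_2$. By the second bullet of \ref{fan}, none of these vertices has a
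neighbour in $P_u$. Similarly, the vertices of $J\setminus\{v\}$ lie in $S_2$ and do not $\psi$-clash with $v$, so they have no
neighbour in $Q_v$. Since $J$ is anticomplete to $V(R)$, this proves (1).

\bigskip

Let $u,v\in T$ be vertices that do not $\psi$-clash. (If there are none, the theorem holds with any $t$.) Define $W$ as in
(1), and let $F(u,v)$ be the graph $G[W\cup\{u,v\}]$, with the edge $uv$ deleted if it is present.
\\
\\
(2) {\em The distance between $u$ and $v$ in $F(u,v)$ is an integer $t$ with $2\le t\le3r-1$, and $t$ does not depend on
$u,v$.}
\\
\\
The graph $F(u,v)$ has $3r$ vertices. It is connected, since $P_u\cup R\cup Q_v$ is a path in which both $u$ and $v$ have
neighbours. Hence $2\le t\le 3r-1$. By (1) with $J=\{u,v\}$, every edge of $F(u,v)$ has both ends in
$\{u\}\cup P_u^-\cup V(R)$ or both ends in $V(R)\cup Q_v^-\cup\{v\}$. Edges of the first kind are determined by the type of
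$u$, and edges of the second kind by the type of $v$. So for any other such pair $u',v'$, matching up the vertices of $P_u$
with those of $P_{u'}$, and of $Q_v$ with those of $Q_{v'}$, and fixing $R$, gives an isomorphism from $F(u,v)$ to $F(u',v')$
that maps $u$ to $u'$ and $v$ to $v'$. This proves (2).

\bigskip

Now let $J\subseteq T$ be $\psi$-rainbow, let $u,v\in J$ be distinct, and let $P$ be a shortest path of $F(u,v)$ between $u$
and $v$. Then $P$ is an induced path of $F(u,v)$, with length $t$ and with all its internal vertices in $W$. By (1), $P$ is a
handle on $J$, and $J\cup V(P)$ is a $\phi$-rainbow subset of $S$. This proves \ref{handle}.~\bbox

\section{The induction}\label{sec:induction}

It remains to prove \ref{rainbowthm}, which we state again:

\begin{thm}\label{rainbowthm2}
For all integers $h\ge0$ and $j\ge1$ there exists $K\ge1$ with the following property. Let $H$ be a graph with $|H|\le h$ and
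congestion at most $\frac{1}{9r-6}$, let $\phi$ be a $j$-painting, and let $S\subseteq V(G)$ with $|S|\ge K\Delta L^{2h}$.
Then $G[S]$ has a copy of $H$ whose vertex set is $\phi$-rainbow.
\end{thm}
\Proof
We use induction on $h$, for all $j$ at once. There is nothing to prove if $H$ is null, so we assume that $H$ is non-null and
$h\ge1$. Let $C$ satisfy \ref{handle} for $j$. Choose $K'\ge h((j+2)r+1)$ satisfying the theorem for $h-1$ and $j+2$, and let
$K:=CK'$.

Given $\phi$ and $S$, let $T,\psi,t$ be as in \ref{handle}. Then $|T|\ge K'\Delta L^{2h-2}$. Hence, by the inductive
hypothesis, every proper induced subgraph of $H$ has a copy in $G[T]$ with $\psi$-rainbow vertex set.

Suppose first that $H$ has minimum degree at least two. By \ref{longpath} with $\ell=3r-1$, there is a path of $H$, with
vertices $p_0\LL p_{3r-1}$ in order, whose internal vertices have degree two in $H$. Let $J\subseteq T$ be a $\psi$-rainbow set
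that induces a copy of $H\setminus\{p_1\LL p_{t-1}\}$, and let $u,v\in J$ correspond to $p_0,p_t$. By \ref{handle} there is a
handle $P$ on $J$ between $u,v$, of length $t$, such that $J\cup V(P)$ is a $\phi$-rainbow subset of $S$. This set induces a
copy of $H$.

So we may assume that some $x\in V(H)$ has degree at most one. Let $J\subseteq T$ be a $\psi$-rainbow set that induces a copy of
$H\setminus\{x\}$. At most $(h-1)((j+2)r+1)\Delta<|T|$ vertices $\psi$-clash with or are adjacent to a member of $J$; let
$v\in T$ do neither. If $x$ has degree zero, then $J\cup\{v\}$ induces the copy we need. Otherwise, let $u\in J$ correspond to
the neighbour of $x$. Since $J\cup\{v\}$ is $\psi$-rainbow, \ref{handle} gives a handle on $J\cup\{v\}$ between $u,v$. Let $w$
be the neighbour of $u$ in this handle. Then $u$ is the only neighbour of $w$ in $J$, and so $J\cup\{w\}$ is a $\phi$-rainbow
subset of $S$ that induces a copy of $H$. This proves \ref{rainbowthm2}, and hence \ref{sparsethm}, \ref{strongthm} and
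\ref{mainthm}.~\bbox

\end{document}
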